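\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\WW}{\mathcal{W}}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{A short proof of the Abbondandolo--Schwarz exact sequence\\ in Rabinowitz-Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Rabinowitz-Floer complex of a cotangent disk bundle is the middle term of a short exact sequence whose outer terms are the Morse chain and cochain complexes of the geodesic energy. This theorem is due to A.\ Abbondandolo and M.\ Schwarz, whose proof rests on the Aleksandrov maximum principle and on a version of it with Neumann conditions. We give a shorter proof, which yields the same chain maps, splitting and connecting homomorphism. The main observation is that the radial part of the Rabinowitz-Floer equation has divergence form, with a boundary flux controlled by the velocity of the boundary loop. Green's formula then gives the $L^\infty$ estimate on cylinders, half-cylinders and finite cylinders at once. One linear lemma settles both the transversality at stationary solutions and the index formula, and the Euler number is found by counting dimensions.
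\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $M$ be a closed connected Riemannian manifold of dimension $n\geq2$, let $\Lambda M$ be its free loop space, and set $\T=\R/\Z$. Closed geodesics are the critical points of the energy, and their lifts to the cotangent bundle $\pi:T^*M\to M$ are critical points of the Rabinowitz action functional:
\[
\E(q)=\int_\T|q'|^2\,dt,\qquad
\A(x,\eta)=\int_\T x^*\lambda-\eta\int_\T H(x)\,dt,\qquad H(q,p)=\tfrac12(|p|^2-1).
\]
Here $x$ is a loop in $T^*M$, $\eta\in\R$ and $\lambda=p\,dq$. Assume that $\E$ is Morse-Bott, and choose compatible Morse functions $e$ on $\crit\E$ and $a$ on $\crit\A$. The first functional has Morse complexes $M_*(\E,e)$ and $M^*(\E,-e)$, which compute $H_*(\Lambda M)$ and $H^*(\Lambda M)$. The second has the Rabinowitz-Floer complex $RF_*=RF_*(D^*M,\lambda,a)$ of K.\ Cieliebak and U.\ Frauenfelder \cite{cf09}. Coefficients are in $\Z_2$ throughout.

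The homology of $RF_*$ was computed by Cieliebak, Frauenfelder and A.\ Oancea \cite{cfo10}, by way of symplectic homology. A.\ Abbondandolo and M.\ Schwarz \cite{as09} proved a finer statement about the complexes themselves. They constructed chain maps $\Phi:M_*(\E,e)\to RF_*$ and $\Psi:RF_*\to M^{1-*}(\E,-e)$ from half-cylinders, a null-homotopy $P$ of $\Psi\Phi$ from finite cylinders, and a canonical right inverse $\hat\Psi$ of $\Psi$. They then corrected $\Phi$ to $\Theta=\Phi+\hat\Psi P\partial+\partial\hat\Psi P$.

\medskip
\noindent{\bf The purpose of this paper} is to give a simpler proof of their theorem.

\begin{mainthm}[{\cite[Theorem 1]{as09}}]\label{main1}
The maps $\Theta$ and $\Psi$ form a canonically split exact sequence
\[
0\to M_*(\E,e)\xrightarrow{\ \Theta\ }RF_*(D^*M,\lambda,a)\xrightarrow{\ \Psi\ }M^{1-*}(\E,-e)\to0 .
\]
In the resulting long exact sequence
\[
\dots\to H_k(\Lambda M)\xrightarrow{\Theta_*=\Phi_*}HRF_k(D^*M,\lambda)\xrightarrow{\Psi_*}H^{1-k}(\Lambda M)\xrightarrow{\Delta_*}H_{k-1}(\Lambda M)\to\dots
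\]
the map $\Delta_*$ is zero for $k\neq1$. For $k=1$ it is multiplication by the Euler number $\chi(T^*M)$ on the component of contractible loops, and zero on the other components.
\end{mainthm}

The splitting is one of graded vector spaces. We prove the precise form of the result, Theorem 9.1 of \cite{as09}, as Theorem \ref{main} below. Section \ref{convex} shows that the argument also gives Theorem 2 of \cite{as09}, on convex domains, once the Morse complexes which appear in that statement are granted.

\paragraph{Estimates.} The analytic difficulty is to bound $\rho=|p|$ along solutions $(u,\eta)$ of the Rabinowitz-Floer equation, because the quadratic growth of $H$ defeats the usual maximum principle. The proof in \cite{as09} has four stages: a bound on $\eta$ based on \cite{cf09}, a bootstrap which bounds $\rho$ in every $L^p$, the Aleksandrov maximum principle, and a mixed Dirichlet-Neumann version of that principle, proved in an appendix. Later work has followed this route \cite{pw17,fmw20}. W.\ Merry \cite{mer11} adapts instead the Calder\'on-Zygmund method of \cite{as06}, which needs an almost complex structure close to the metric one.

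The differential inequality for $\log\rho$ is known from \cite{cfo10,as09}. Our observation is that it can be written as
\[
\dv\bigl(\nabla\log\rho-\eta\rho\,\partial_s\bigr)\geq0 .
\]
The $s$-component of this vector field is bounded by the speed of the loop $\pi\circ u(s,\cdot)$, which is what the boundary conditions prescribe. The term $\eta\rho$ is controlled directly by the energy. One application of Green's formula therefore bounds $\rho$ up to the boundary, with no bootstrap and no Aleksandrov principle.

\paragraph{The other steps.} Lemma \ref{linear} determines the cokernel as well as the kernel at a stationary half-cylinder. It replaces the four automatic transversality lemmas of \cite{as09}, and it also yields the index formula. The map $\Psi$ is the transpose of $\Phi$ for reflected data, so it needs no separate treatment; the reflection is the one behind the Poincar\'e duality of \cite{cho20}. A single argument excludes short cylinders. The Morse theoretic construction of the Gysin maps is not needed.

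The moduli spaces, the action inequality and the formulas for $\Theta$ and its left inverse are those of \cite{as09}. So are the estimates behind Lemma \ref{short} and the idea of reading off the Euler number from the homology of $S^*M$. The triangularity argument and the computation of the kernel in Lemma \ref{linear} go back to \cite{as06}. The proof of Theorem \ref{main1} quotes no result of \cite{as09}. Like that paper, it relies on the general Fredholm, transversality and gluing theory of Floer trajectories, which is summarized at the end of Section \ref{setting}.

\section{The setting}\label{setting}

\paragraph{The Rabinowitz-Floer equation.} We identify $TM$ with $T^*M$. Let $\omega=d\lambda$, and define vector fields $X,Y$ by $\omega(X,\cdot)=-dH$ and $\omega(Y,\cdot)=\lambda$. With $\rho=|p|$ we have
\begin{equation}\label{ham}
H=\tfrac12(1+\rho^2)-1,\qquad \lambda(X)-H=\tfrac12(1+\rho^2).
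\end{equation}
Let $J=J_t$ be a loop of almost complex structures such that $\omega(J\cdot,\cdot)$ is a Riemannian metric and
\begin{equation}\label{contact}
d\rho\circ J=\lambda\quad\text{on }\{\rho\geq\rho_0\},\text{ for some }\rho_0\geq1 .
\end{equation}
To achieve transversality one may let $J$ depend also on $\eta$, with uniform bounds on compact subsets of $T^*M$, as in \cite{am18}. This changes nothing below. The negative gradient equation of $\A$ for $v=(u,\eta)$ is
\begin{equation}\label{rf}
\partial_tu-\eta X(u)=J\partial_su,\qquad \eta'(s)=\int_\T H(u(s,t))\,dt .
\end{equation}
Along a solution, $-\frac{d}{ds}\A(v)=\|\partial_su\|^2_{L^2(\T)}+|\eta'|^2$. A solution is \emph{stationary} if it is independent of $s$.

\paragraph{The critical sets.} Put
\[
\Sb(q,T)=\frac{\E(q)}{2T}+\frac T2\quad\text{for }T>0,\qquad \Sb(q,0)=0\quad\text{for constant }q .
\]
On the Morse side we identify a loop $q$ with the pair $(q,\sqrt{\E(q)})$, at which $\Sb=\sqrt{\E}$. Define
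\[
\Pi(x,\eta)=(\pi\circ x,\eta),\qquad \iota(x,\eta)=(x(-\cdot),-\eta),
\]
and let $C=\crit\E$, $K=\crit\A$, $K^+=K\cap\{\eta\geq0\}$. The map $\Pi:K^+\to C$ is a diffeomorphism over the non-constant geodesics, and it is the unit sphere bundle $S^*M\to M$ over the constant ones. On $K^+$ we have $\A=\eta=\Sb\circ\Pi$. The involution $\iota$ changes the sign of $\A$ and fixes $S^*M$ pointwise.

Compatibility of $e$ and $a$ means that, for some $0<\kappa<1$:
\begin{itemize}
\item[(A0)] $a\circ\iota=a$, and $a=e\circ\Pi$ on $K\cap\{\eta>0\}$.
\item[(A1)] $e|_M$ is self-indexing, with one minimum $q_{\min}$ and one maximum $q_{\max}$.
\item[(A2)] $e\circ\pi\leq a\leq e\circ\pi+\kappa$ on $S^*M$.
\item[(A3)] The critical points of $a|_{S^*M}$ are two points $z_q^\pm$ over each $q\in\crit e|_M$, with $a(z_q^-)=e(q)$ and $a(z_q^+)=e(q)+\kappa$.
\item[(A4)] $\ind(z_q^-;a)=\ind(q;e)$ and $\ind(z_q^+;a)=\ind(q;e)+n-1$.
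\end{itemize}
The hypotheses of \cite{as09} are the case $\kappa=1/2$. Examples arise by adding to $e\circ\pi$ a small height function on the fibers over the critical points, cut off in the base. For non-constant $\gamma\in\crit e$ set $Z^+\gamma=(\Pi|_{K^+})^{-1}\gamma$ and $Z^-\gamma=\iota Z^+\gamma$. For constant $q$ set $Z^\pm q=z_q^\pm$. Then $\crit a=Z^+(\crit e)\sqcup Z^-(\crit e)$.

\paragraph{The complexes.} The differentials count rigid \emph{flow lines with cascades} \cite[Appendix A]{fra04}. These are finite sequences of non-stationary negative gradient lines of the functional, each modulo translation. They are joined to one another, and to the two generators, by negative gradient segments of the auxiliary function.

The complex $M_*(\E,e)$ consists of finite sums of critical points of $e$, graded by $\Ind(\gamma;e)=\ind(\gamma;\E)+\ind(\gamma;e)$. Its homology is $H_*(\Lambda M)$ \cite{am06,fra04}. The complex $M^*(\E,-e)$, with differential $\delta$, is the dual of $M_*(\E,-e)$; its elements are functions $\xi$ on $\crit e$. As in \cite{as09}, the metric on $W^{1,2}(\T,M)$ is chosen so that the unstable manifolds consist of smooth loops, bounded in $C^1$ when the energy of the critical point is bounded.

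The complex $RF_*$ consists of formal sums of critical points of $a$ on which $\A$ is bounded above. The compactness needed to define it comes from Proposition \ref{estimate}. It is graded by
\[
\mu(z)=\mu^\tau_{CZ}(z)-\tfrac12(\dim_zK-1)+\ind(z;a),
\]
where $\mu^\tau_{CZ}$ is the transverse Conley-Zehnder index, taken to be zero on constants. Flow lines from $z$ to $z'$ form a space of dimension $\mu(z)-\mu(z')-1$ \cite[Proposition 4.1]{cf09}. The Morse index theorem (\cite{dui76}, \cite[Corollary 4.2]{aps08}) states that for non-constant $\gamma$ the first two terms of $\mu(Z^+\gamma)$ add up to $\ind(\gamma;\E)$. With (A0) and (A4) this gives
\begin{equation}\label{index}
\mu(Z^+\gamma)=\Ind(\gamma;e)\qquad\text{for all }\gamma\in\crit e .
\end{equation}
We write $RF=RF^+\oplus RF^-$, where $RF^+$ consists of the finite sums of the $Z^+\gamma$ and $RF^-$ of all formal sums of the $Z^-\gamma$.

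\paragraph{Reflection.} If $v(s)$ solves (\ref{rf}) for $J_t$, then $\iota v(-s)$ solves it for $J_{-t}$. After adding constants on $M$ and on $S^*M$, the pair $(-e,-a)$ satisfies (A0--A4), with $z_q^+$ and $z_q^-$ exchanged. We call $(J_{-t},-e,-a)$, with the metric on $K$ pulled back by $\iota$, the \emph{reflected data}. For them, $Z^+\gamma$ is replaced by $\iota Z^-\gamma$. The degree of $\iota z$ is $1-\mu(z)$, because $\mu^\tau_{CZ}$ changes sign and $\ind(\iota z;-a)=\dim_zK-\ind(z;a)$.

\paragraph{General tools.} Let $\WW^u(\gamma;e)$ be the space of flow lines with cascades for $(\E,e)$ which issue from $\gamma$ and whose last piece is a possibly stationary gradient line on $]-\infty,0]$. Let $\ev$ be the value of this piece at $0$, and let $U(\gamma;e)$ be the closure of the image of $\ev$. Morse theory for generic metrics \cite{am06,fra04} gives:
\begin{itemize}
\item[(M)] $\WW^u(\gamma;e)$ has dimension $\Ind(\gamma;e)$. The set $U(\gamma;e)$ is compact in the $W^{1,2}$ topology, and equals $\{\gamma\}$ if $\Ind(\gamma;e)=0$. Every critical point of $e$ in it has index at most $\Ind(\gamma;e)$.
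\end{itemize}
We shall consider solutions of (\ref{rf}) on intervals, with $\Pi v$ or $\Pi\iota v$ constrained at each finite endpoint to lie in such a finite dimensional family. This is a Lagrangian boundary condition for $u$, together with a boundary value for $\eta$. We use the following standard facts.
\begin{itemize}
\item[(F1)] The linearized problems satisfy elliptic regularity up to the boundary. They are Fredholm on Sobolev spaces with small exponential weights, enlarged by the tangent spaces of $K$ at the infinite ends. The index is homotopy invariant and additive under gluing.
\item[(F2)] For generic $J$ and generic metrics, non-stationary solutions are regular. So is every incidence condition on $C$ or $K$ which involves a non-stationary solution or a non-constant gradient line.
\item[(F3)] Suppose that the solutions in a space of configurations have bounded energy, stay in a compact subset of $T^*M\times\R$, and have domains whose lengths are bounded away from zero. Then the space is compact up to breaking; there is no bubbling, since $\lambda$ is a primitive of $\omega$ which vanishes on the fibers. In the regular case, zero-dimensional spaces are finite. The ends of one-dimensional spaces correspond bijectively to pairs of rigid configurations which meet at a critical point of $e$ or $a$.
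\end{itemize}
See \cite{cf09,bo10,am18} for the equation with a multiplier, \cite[Section 3]{as06} for the boundary condition, and \cite{fra04,bo09} for cascades. Our task is to verify the hypotheses of (F3) and to treat the stationary solutions, which (F2) leaves out. The proof then applies to all regular data.

\section{$L^\infty$ estimates}

\begin{prop}\label{estimate}
Given $N>0$ and $0<\sigma\leq1$, there is a compact subset of $T^*M\times\R$ which contains the values of every solution $v=(u,\eta)$ of (\ref{rf}) on a closed interval $I$, bounded or not, such that
\[
|I|\geq\sigma,\qquad |\A(v(s))|\leq N\ \text{ for } s\in I,\qquad \E(\pi\circ u(s,\cdot))\leq N\ \text{ for } s\in\partial I .
\]
\end{prop}

\begin{proof}
The letter $c$ denotes constants independent of $v$ and $I$. We write $\rho$ for $\rho\circ u$, and set $q=\pi\circ u$ and $m(s)=\int_\T(1+\rho^2)\,dt\geq1$.

\medskip\noindent\emph{Step 1: the multiplier.} By the energy identity, $\eta'$ and $s\mapsto\|\partial_su\|_{L^2(\T)}$ are bounded in $L^2(I)$. By (\ref{ham}) and (\ref{rf}),
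\begin{equation}\label{m}
\eta'=\frac m2-1,\qquad \A(v)=\int_\T\lambda(J\partial_su)\,dt+\frac{\eta m}{2}.
\end{equation}
The first identity bounds $m$ in $L^2$ on every subinterval of length $\sigma$. By (\ref{contact}), $|Y|^2=\rho$ outside a compact set, so $|\lambda(J\partial_su)|\leq c(1+\rho^2)^{1/2}|\partial_su|$. The second identity now gives
\[
|\eta|\leq\frac{2N}{m}+\frac{c}{\sqrt m}\|\partial_su\|_{L^2(\T)}\leq 2N+c\|\partial_su\|_{L^2(\T)} .
\]
Thus $\eta$ is bounded in $W^{1,2}$ on every subinterval of length $\sigma$, and hence $|\eta|\leq c$.

\medskip\noindent\emph{Step 2: divergence form.} Let $\alpha=\lambda/\rho$. Where $\rho\geq\rho_0$, equations (\ref{contact}) and (\ref{rf}), with $\lambda(X)=\rho^2$ and $d\rho(X)=0$, give $\partial_s\rho=\eta\rho^2-\lambda(\partial_tu)$ and $\partial_t\rho=\lambda(\partial_su)$. In other words,
\[
F_0:=\nabla\log\rho-\eta\rho\,\partial_s=\bigl(-\alpha(\partial_tu),\,\alpha(\partial_su)\bigr).
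\]
The kernel of $d\alpha$ is spanned by $X$ and $Y$, and $d\alpha=\omega/\rho$ on the complement $\ker\lambda\cap\ker d\rho$. Both spaces are $J$-invariant, so
\[
\dv F_0=d\alpha(\partial_tu,\partial_su)=d\alpha(J\partial_su,\partial_su)\geq0 .
\]
Take a smooth non-decreasing function $\varphi$ which equals $0$ on $[0,\rho_0]$ and $1$ on $[\rho_0+1,\infty[$. On all of $I\times\T$ define
\[
w=\int_0^\rho\frac{\varphi(\tau)}{\tau}\,d\tau,\qquad k=\int_0^\rho\tau\varphi'(\tau)\,d\tau,\qquad F=\varphi(\rho)F_0+\eta k\,\partial_s .
\]
Then $0\leq w\leq\rho$ and $0\leq k\leq\min\{\rho,\rho_0+1\}$. Differentiation gives
\[
\dv F=\varphi\dv F_0+\varphi'\,\frac{|\nabla\rho|^2}{\rho}+\eta'k,\qquad \nabla w-F=\eta(\varphi\rho-k)\,\partial_s .
\]
Since $\eta'\geq-1$ and $|\eta|\leq c$, we obtain
\begin{equation}\label{three}
\dv F\geq-c,\qquad |F\cdot\partial_s|\leq c(1+|\partial_tq|),\qquad |\nabla w-F|\leq c\rho .
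\end{equation}

\noindent\emph{Step 3: Green's formula.} Let $\epsilon=\sigma/3$ and
\[
g(d)=\frac1{2\pi}\Bigl(\log\frac\epsilon d-\frac12+\frac{d^2}{2\epsilon^2}\Bigr)\ \text{ for }0<d\leq\epsilon,\qquad g(d)=0\ \text{ for }d\geq\epsilon .
\]
Then $g\geq0$ and $0\leq-g'(d)\leq1/(2\pi d)$. As a radial function on the plane, $g$ satisfies $-\dv\nabla g=\delta_0-\mathbf 1_{\{d<\epsilon\}}/(\pi\epsilon^2)$.

Fix $(s_0,t_0)\in I\times\T$ and let $d$ be the distance from this point. The disk $\{d\leq\epsilon\}$ meets at most one boundary circle. If it meets none, put $G=g(d)$. Otherwise put $G=g(d)+g(d^*)$, where $d^*\geq d$ is the distance from the mirror image of $(s_0,t_0)$ in that circle. In both cases $0\leq G\leq2g(d)$ and $|\nabla G|\leq1/(\pi d)$. Test the equation for $g$ against $w$, extended evenly across the circle if necessary. With all integrals taken inside $I\times\T$, this gives
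\[
w(s_0,t_0)\leq\frac{2}{\pi\epsilon^2}\int_{\{d<\epsilon\}}w+\int\nabla G\cdot F+\int\nabla G\cdot(\nabla w-F).
\]
The first term is bounded by Step 1, since $w\leq\rho$. For the second, integration by parts and (\ref{three}) give
\[
\int\nabla G\cdot F\leq c\int G+c\int_{\partial I\times\T}G\,(1+|\partial_tq|)\,dt\leq c,
\]
because the logarithm is square integrable on a segment and $\E(q)\leq N$ on the boundary. For the third, use (\ref{three}), the identity $\int_\R(s^2+t^2)^{-1}dt=\pi/|s|$, the Cauchy-Schwarz inequality in $t$, and H\"older's inequality in $s$. The term is at most
\[
c\int_{\{d<\epsilon\}}\frac\rho d\;\leq\; c\int|s-s_0|^{-1/2}m^{1/2}\,ds\;\leq\; c\Bigl(\int|s-s_0|^{-2/3}ds\Bigr)^{3/4}\Bigl(\int m^2\,ds\Bigr)^{1/4},
\]
where $s$ ranges over $I\cap[s_0-\epsilon,s_0+\epsilon]$. This is bounded by Step 1. So $w\leq c$. Since $w-\log\rho$ is constant for large $\rho$, also $\rho\leq c$.
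\end{proof}

\section{Stationary half-cylinders}

\paragraph{Comparison of the functionals.} For $x=(q,p)$ and $T>0$, completing the square gives
\begin{equation}\label{square}
\A(x,T)=\Sb(q,T)-\frac T2\int_\T|y|^2\,dt,\qquad y:=p-q'/T .
\end{equation}
Hence $\A\leq\Sb\circ\Pi$. This remains true when $T=0$ and $q$ is constant, since both sides vanish.

\paragraph{Automatic transversality.} Let $z\in K^+$ and $\gamma=\Pi z$. The $L^2$ Hessian $A$ of $\A$ at $z$ is self-adjoint, has discrete spectrum, and has kernel $T_zK$. Let $V_0$ be the non-positive spectral subspace of the Hessian of $\E$ at $\gamma$. Viewed as a space of pairs $(\delta q,\delta T)$, the tangent space at $\gamma$ to the unstable manifold of $C$ is $V=V_0\times\{0\}$. Indeed, either $d\sqrt\E(\gamma)=0$, or $\gamma$ is constant and this unstable manifold is $M$.

Consider solutions on $[0,\infty[$ with $\Pi v(0)$ in this unstable manifold and $v(+\infty)\in K$. The linearization of this problem at $v\equiv z$ is the operator $D\zeta=\zeta'+A\zeta$. It acts on paths which converge exponentially to an element of $T_zK$ and satisfy $d\Pi\,\zeta(0)\in V$.

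\begin{lem}\label{linear}
The operator $D$ is onto, and its kernel consists of the constant paths in $T_zK$.
\end{lem}

\begin{proof}
Let $Q=\langle A\cdot,\cdot\rangle$, and let $B$ be the space of smooth variations $\zeta$ of $z$ with $d\Pi\,\zeta\in V$. It contains $T_zK$. We claim that
\begin{equation}\label{signs}
Q\leq0\text{ on }B,\qquad Q\geq0\text{ on the smooth variations which are $Q$-orthogonal to }B .
\end{equation}
If $z=(x,T)$ with $T>0$, then $y=0$ at $z$. In the coordinates $(q,T,y)$, formula (\ref{square}) gives
\[
Q=\frac1{2T}\,d^2\E[\delta q,\delta q]+\frac{(\delta T)^2}{T}-T\int_\T|\delta y|^2dt .
\]
Since $B=\{\delta q\in V_0,\ \delta T=0\}$, (\ref{signs}) follows. If $z=(x,0)$, with $x=(q,p)$ constant, then in cotangent coordinates
\[
Q=2\int_\T\delta p\cdot\delta q'\,dt-2\,\delta\eta\int_\T dH(x)[\delta q,\delta p]\,dt .
\]
This vanishes on $B=\{\delta q\text{ constant},\ \delta\eta=0\}$. A variation which is $Q$-orthogonal to all variations of $p$ alone satisfies $\delta q'=\delta\eta\,\partial_pH(x)$. As $\delta q$ is periodic and $\partial_pH(x)\neq0$, it lies in $B$. This proves (\ref{signs}).

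If $D\zeta=0$, then $\zeta(0)\in B$ has no component in the negative eigenspaces of $A$, since $\zeta$ is bounded. By (\ref{signs}), $\zeta(0)\in\ker A$, so $\zeta$ is constant.

If $\xi$ annihilates the range of $D$, then $\xi$ is smooth, $\xi'=A\xi$, and $\xi(0)$ is $L^2$-orthogonal to $B$. Since the exponential weight is small, $\xi(0)$ has no component in the positive eigenspaces. It has none in $\ker A\subset B$ either. Hence $\xi(0)=A\zeta_0$ for a smooth $\zeta_0$ in the negative spectral subspace. This $\zeta_0$ is $Q$-orthogonal to $B$, so it vanishes by (\ref{signs}). Therefore $\xi=0$.
\end{proof}

\section{The chain maps $\Phi$ and $\Psi$}

\paragraph{Definition of $\Phi$.} Let $\gamma\in\crit e$ and $z\in\crit a$. An element of $\MM_\Phi(\gamma,z)$ consists of $\underline w\in\WW^u(\gamma;e)$ and of a flow line with cascades $(v_1,\dots,v_j)$ for $(\A,a)$ which ends at $z$. The first piece $v_1$ is a possibly stationary solution on $[0,\infty[$, and
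\[
\Pi v_1(0)=\ev(\underline w).
\]
Along such a configuration
\begin{equation}\label{chain}
\Sb(\gamma)\geq\Sb(\ev(\underline w))\geq\A(v_1(0))\geq\A(v_i(s))\geq\A(z).
\end{equation}
So Proposition \ref{estimate} applies to every piece, and the hypotheses of (F3) hold.

By Lemma \ref{linear}, a stationary $v_1$ is regular and contributes only an incidence condition through the submersion $\Pi:K^+\to C$. In particular, if $\Sb(\gamma)=\A(z)$, then all pieces are stationary, and the problem and its linearization reduce to the intersection
\begin{equation}\label{level}
\Pi^{-1}\bigl(W^u(\gamma;-\nabla e)\bigr)\cap W^s(z;-\nabla a)\subset K^+ .
\end{equation}
The only configuration not covered by (F2) is the point $z$ of this intersection, when $\Pi z=\gamma$. There the expected dimension is $0$ for $z=Z^+\gamma$ and $n-1$ for $z=z_q^-$, by (A0) and (A4). Varying the metric at $z$ moves $T_zW^s(z;-\nabla a)$ through an open subset of the Grassmannian. Since the expected dimension is non-negative, transversality at $z$ is generic too.

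Next we show that
\begin{equation}\label{dim}
\dim\MM_\Phi(\gamma,z)=\Ind(\gamma;e)-\mu(z).
\end{equation}
Freeze $\underline w$. The linearized boundary condition becomes $d\Pi\,\zeta(0)=0$, which makes sense along any half-cylinder. Every half-cylinder can be deformed to the stationary one at its limit, so its index depends only on the component of $K$ which contains that limit. By (F1) and the dimension formula for $RF$, the frozen problem has index $\nu-\mu(z)$, where $\nu$ depends only on the free homotopy class of $\gamma$. Releasing $\underline w$ adds $\Ind(\gamma;e)$. For $z=Z^+\gamma$ we have just found that the total is $0$, so $\nu=0$ by (\ref{index}).

Let $n_\Phi(\gamma,z)$ be the parity of $\MM_\Phi(\gamma,z)$ when this space has dimension zero, and zero otherwise. By (F3), $\Phi\gamma=\sum_zn_\Phi(\gamma,z)\,z$ defines a chain map $\Phi:M_*(\E,e)\to RF_*$.

\paragraph{Definition of $\Psi$.} Let $\MM_\Psi(z,\gamma)$ be the space $\MM_\Phi(\gamma,\iota z)$ for the reflected data. After reflecting back, an element is a flow line with cascades which issues from $z$ and ends with a solution $v$ on $]-\infty,0]$, together with $\underline w\in\WW^u(\gamma;-e)$ such that $\Pi\iota v(0)=\ev(\underline w)$. This is the space used in \cite{as09}. By (\ref{dim}) and (\ref{chain}), it has dimension $\Ind(\gamma;-e)+\mu(z)-1$, and it is empty unless $\A(z)\geq-\Sb(\gamma)$.

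Let $(\Psi z)(\gamma)$ be its parity when the dimension is zero, and zero otherwise. The action bound shows that $\Psi$ extends to the formal sums in $RF$. As the transpose of a chain map, $\Psi:RF_*\to M^{1-*}(\E,-e)$ is a chain map.

\paragraph{One-sided inverses.} Let $\mathrm{pr}_+$ be the projection onto $RF^+$ along $RF^-$.

\begin{prop}\label{triangular}
The maps $\mathrm{pr}_+\Phi$ and $\Psi|_{RF^-}$ are isomorphisms, and so are their blocks corresponding to the constant loops. Set
\[
\hat\Phi=(\mathrm{pr}_+\Phi)^{-1}\mathrm{pr}_+,\qquad \hat\Psi=(\Psi|_{RF^-})^{-1}.
\]
Then $\hat\Phi z^+_{q_{\min}}=q_{\min}$, and the coefficient of $z^-_{q_{\max}}$ in $\hat\Psi\xi$ is $\xi(q_{\max})$.
\end{prop}

\begin{proof}
Write $\beta\prec\gamma$ if $(\Sb(\beta),e(\beta))$ is lexicographically smaller than $(\Sb(\gamma),e(\gamma))$. Each element of $\crit e$ has finitely many predecessors, and $q_{\min}$ has none.

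Suppose that $\MM_\Phi(\gamma,Z^+\beta)$ is not empty. By (\ref{chain}), $\Sb(\beta)\leq\Sb(\gamma)$. If equality holds, an element is a point $z'$ of (\ref{level}). Put $\kappa'=\kappa$ if $\gamma$ is constant and $\kappa'=0$ otherwise. By (A0), (A2) and (A3),
\[
e(\beta)+\kappa'=a(Z^+\beta)\leq a(z')\leq e(\Pi z')+\kappa'\leq e(\gamma)+\kappa' .
\]
So either $\beta\prec\gamma$, or $z'=Z^+\beta$ and $\beta=\Pi z'=\gamma$. The last configuration does occur. Hence $\mathrm{pr}_+\Phi$ is triangular with ones on the diagonal, which proves the claims about $\Phi$. The matrix of $\Psi|_{RF^-}$ is the transpose of the same matrix for the reflected data, for which $q_{\max}$ has no predecessors. This proves the claims about $\Psi$.
\end{proof}

By construction,
\begin{equation}\label{inverses}
\hat\Phi\Phi=\mathrm{Id},\qquad\Psi\hat\Psi=\mathrm{Id},\qquad\ker\hat\Phi=\operatorname{im}\hat\Psi=RF^- .
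\end{equation}

\section{The chain homotopy $P$}

Let $\gamma^\pm\in\crit e$. An element of $\MM_P(\gamma^-,\gamma^+)$ consists of $\underline w^-\in\WW^u(\gamma^-;e)$, $\underline w^+\in\WW^u(\gamma^+;-e)$ and a Floer part. The Floer part is either one solution of (\ref{rf}) on $[0,\ell]$, with $\ell>0$ free, or a flow line with cascades whose first piece is defined on $[0,\infty[$ and whose last piece is defined on $]-\infty,0]$. These two pieces may be stationary. The initial value $v^-$ and the final value $v^+$ of the Floer part satisfy
\[
\Pi v^-=\ev(\underline w^-)=:(q^-,T^-),\qquad \Pi\iota v^+=\ev(\underline w^+)=:(q^+,T^+).
\]
As in (\ref{chain}), the action stays between $-\Sb(\gamma^+)$ and $\Sb(\gamma^-)$. By (F1), the virtual dimension exceeds by one that of $\MM_\Phi(\gamma^-,z)\times\MM_\Psi(z,\gamma^+)$. So it equals $\Ind(\gamma^-;e)+\Ind(\gamma^+;-e)$.

\begin{lem}\label{short}
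Let $\Ind(\gamma^-;e)+\Ind(\gamma^+;-e)\leq1$. Then $U(\gamma^-;e)$ and $U(\gamma^+;-e)$ have no constant loop in common, and $\ell$ is bounded away from zero on $\MM_P(\gamma^-,\gamma^+)$.
\end{lem}

\begin{proof}
One of the two indices vanishes; by symmetry, let it be the second. By (M), $U(\gamma^+;-e)=\{\gamma^+\}$, so a common constant loop would be $q_{\max}$. But $\Ind(q_{\max};e)=n\geq2$, so $q_{\max}\notin U(\gamma^-;e)$.

Suppose that $\ell\to0$ along a sequence. Integrating the first identity in (\ref{m}) gives
\[
T^-+T^++\frac12\int_0^\ell m\,ds=\ell .
\]
Hence $T^\pm\to0$, and along a subsequence $q^\pm$ converge uniformly to constant loops in the two compact sets. Moreover $m(s_0)\leq2$ for some $s_0$, so $\rho(u(s_0,t))\leq2$ for $t$ in a set of measure at least $3/4$. The energy is bounded, so
\[
\int_\T\Bigl(\int_0^\ell|\partial_su|\,ds\Bigr)^2dt\leq\ell\int_0^\ell\!\!\int_\T|\partial_su|^2\,dt\,ds\longrightarrow0 .
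\]
We can therefore choose $t$ so that the curves $u(\cdot,t)$ meet $\{\rho\leq2\}$ and have length tending to zero. Their projections join $q^-(t)$ to $q^+(-t)$. So the two constant loops coincide, a contradiction.
\end{proof}

\begin{prop}\label{homotopy}
There is a homomorphism $P:M_*(\E,e)\to M^{-*}(\E,-e)$, zero outside degree $0$, such that $\Psi\Phi=P\partial+\delta P$ and $(Pq_{\min})(q_{\max})=0$.
\end{prop}

\begin{proof}
Consider the spaces $\MM_P$ of virtual dimension at most one. A Floer part which stays at a single point of $K$ would have $T^-=-T^+$, hence $T^\pm=0$ and $q^-=q^+$. Lemma \ref{short} excludes this, so these spaces are regular by (F2) and Lemma \ref{linear}. By Lemma \ref{short} and Proposition \ref{estimate}, (F3) applies to them.

When both indices vanish, let $(P\gamma^-)(\gamma^+)$ be the parity of $\MM_P(\gamma^-,\gamma^+)$. At an end of a one-dimensional space, the configuration breaks at a generator in the first Morse part, in the Floer part, or in the second Morse part. These three kinds of ends are counted by $P\partial$, $\Psi\Phi$ and $\delta P$. This proves the identity in degrees $0$ and $1$. In the other degrees its source or target is zero.

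In $\MM_P(q_{\min},q_{\max})$ the action is identically zero. An element would thus be a negative gradient segment of $a$ from the fiber over $q_{\min}$, where $a\leq\kappa$, to the fiber over $q_{\max}$, where $a\geq n$. There is no such segment.
\end{proof}

\section{The exact sequence and the proof of Theorem \ref{main1}}

Let $\chi\in\{0,1\}$ be the Euler number of $T^*M$ modulo $2$, and set $\Delta=\hat\Phi\partial\hat\Psi$.

\begin{lem}\label{euler}
For every $\xi$ we have $\Delta\xi=\chi\,\xi(q_{\max})\,q_{\min}$.
\end{lem}

\begin{proof}
Since $\partial$ does not increase the action, its component from $RF^-$ to $RF^+$ involves only the generators $z_q^\pm$. Now $\mu(z_q^-)\leq1$ with equality only for $q_{\max}$, and $\mu(z_q^+)\geq0$ with equality only for $q_{\min}$. So this component has a single entry, the coefficient $c\in\{0,1\}$ of $z^+_{q_{\min}}$ in $\partial z^-_{q_{\max}}$. By Proposition \ref{triangular}, $\Delta\xi=c\,\xi(q_{\max})\,q_{\min}$.

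It remains to show that $c=\chi$. By the action inequalities, $\Phi$ and $\Psi$ induce chain maps between the finite dimensional Morse complexes at level zero:
\[
0\to M_*(e|_M)\to M_{*+n-1}(a|_{S^*M})\to M^{1-*}(-e|_M)\to0 .
\]
The first map is injective and the second is surjective, by Proposition \ref{triangular}. Their composition vanishes by Proposition \ref{homotopy}, because $P$ is zero at this level. The middle complex has as many generators as the other two together, so the sequence is exact. Its connecting homomorphism can be non-zero only from $H^0(M)$ to $H_0(M)$, where it is multiplication by $c$. Hence
\[
\dim H_*(S^*M)=2\dim H_*(M)-2c .
\]
The classical Gysin sequence of $S^*M\to M$ gives the same formula with $\chi$ in place of $c$.
\end{proof}

\begin{thm}\label{main}
Assume that $\E$ is Morse-Bott and that (A0--A4) hold. Set
\[
\Theta=\Phi+\hat\Psi P\partial+\partial\hat\Psi P,\qquad\hat\Theta=(\mathrm{Id}+\Delta P)\hat\Phi .
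\]
\begin{itemize}
\item[(a)] The sequence $0\to M_*(\E,e)\xrightarrow{\Theta}RF_*\xrightarrow{\Psi}M^{1-*}(\E,-e)\to0$ is exact.
\item[(b)] $\hat\Theta\Theta=\mathrm{Id}$, $\Psi\hat\Psi=\mathrm{Id}$ and $\Theta\hat\Theta+\hat\Psi\Psi=\mathrm{Id}$.
\item[(c)] $\hat\Theta\partial\hat\Psi=\Delta$, which is the map $\xi\mapsto\chi\,\xi(q_{\max})\,q_{\min}$.
\end{itemize}
\end{thm}

\begin{proof}
By (\ref{inverses}) and Proposition \ref{homotopy},
\[
\Psi\Theta=\Psi\Phi+P\partial+\delta P=0,\qquad\hat\Phi\Theta=\mathrm{Id}+\Delta P .
\]
Lemma \ref{euler} and $(Pq_{\min})(q_{\max})=0$ give $\Delta P\Delta=0$. So $\mathrm{Id}+\Delta P$ is its own inverse, $\hat\Theta\Theta=\mathrm{Id}$, and (c) holds. By (\ref{inverses}), $RF=\ker\Psi\oplus RF^-$, and $\hat\Phi$ maps $\ker\Psi$ isomorphically onto $M_*(\E,e)$. Since $\hat\Phi\Theta$ is invertible, $\Theta$ is an isomorphism onto $\ker\Psi$. This proves (a). The last identity in (b) holds on each of the summands $\operatorname{im}\Theta$ and $RF^-$.
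\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Exactness and the splitting are (a) and (b). The map $\hat\Psi P$ is a chain homotopy between $\Theta$ and $\Phi$, so $\Theta_*=\Phi_*$. By (b), the connecting homomorphism is induced by $\hat\Theta\partial\hat\Psi$, which is given by (c). A class $[\xi]\in H^0(\Lambda M)$ is a locally constant function, and $\xi(q_{\max})$ is its value on the contractible loops. The class $[q_{\min}]$ generates $H_0$ of the same component. This is the asserted description of $\Delta_*$.
\end{proof}

\section{Uniformly convex domains}\label{convex}

Let $W\subset T^*M$ be a compact domain with smooth, fiberwise uniformly convex boundary, whose interior contains the graph of a closed one-form $\theta$. Its Liouville form is $\lambda-\pi^*\theta$. A fiberwise translation reduces us to $\theta=0$. Let $\rho$ be the fiberwise $1$-homogeneous function with $W=\{\rho\leq1\}$. Let $H$ be smooth, fiberwise uniformly convex, and equal to $(\rho^2-1)/2$ on a neighborhood of $\{\rho\geq1\}$. Let $L$ be its Fenchel dual, and put
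\[
\Sb(q,T)=T\int_\T L(q,q'/T)\,dt ,
\]
where $T>0$ is now an independent variable. We assume that the closed Reeb orbits are Morse-Bott.

Theorem 2 of \cite{as09} is stated in terms of the Morse complexes of $\Sb$ built in Section 11 of that paper. They come from a pseudo-gradient whose linearization at each critical point is the Hessian. The pairs $(q,0)$ with $q$ constant are added as critical points at infinity. We take this Morse theory as given, including its unstable manifolds with cascades and the computation of its homology. Only the comparison with $RF$ is proved again here. We keep the letters $e,\Phi,\Psi$ for what \cite{as09} calls $s,\Xi,\Upsilon$.

\begin{mainthm}
Theorem \ref{main}, and with it the long exact sequence of Theorem \ref{main1}, holds for $W$, with $\Sb$ in place of $\E$. Moreover, $\Phi$ and $\Psi$ induce isomorphisms of complexes
\[
M_*^{>0}(\Sb,e)\cong RF_*^{>0},\qquad RF_*^{<0}\cong M^{1-*}_{>0}(\Sb,-e),
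\]
where the decorations indicate the sign of the action.
\end{mainthm}

\begin{proof}
The particular form of $H$ on $\{\rho<1\}$, and the fact that $\rho$ was a Euclidean norm, entered in three places.

First, Proposition \ref{estimate} and Lemma \ref{short} use (\ref{ham}). Up to the values of the constants, their proofs need only
\[
H\geq\tfrac12(1+\rho^2)-c,\qquad\lambda(X)-H\geq(1+\rho^2)/c,\qquad|p|\leq c\rho .
\]
The first and third inequalities are clear. The second holds on $\{\rho\geq1\}$ by (\ref{ham}), and on $W$ because convexity gives $\lambda(X)-H\geq-H(q,0)>0$.

Second, (\ref{square}) becomes
\[
\A(x,T)=\Sb(q,T)-T\int_\T\bigl(L(q,q'/T)+H(q,p)-p\cdot q'/T\bigr)\,dt .
\]
The integrand is non-negative and vanishes exactly where $y:=p-\partial_vL(q,q'/T)$ does. So $\A\leq\Sb\circ\Pi$, and at a critical point
\[
Q=d^2\Sb-T\int_\T\partial_p^2H[\delta y,\delta y]\,dt .
\]
The space $V$ is now the non-positive spectral subspace of $d^2\Sb$, so (\ref{signs}) holds for $T>0$. The computation for $T=0$ is unchanged.

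Third, (\ref{index}) requires that $\Sb$ have the same Morse index as its restriction to a fixed period. In a $C^1$ neighborhood of a critical point, $\Sb=\E_F/(2T)+T/2$, where $\E_F$ is the energy of the Finsler metric dual to $\rho$. Thus $d^2\Sb=d^2\E_F/(2T)+(\delta T)^2/T$, and the two indices agree.

The rest of the proof applies as written. The two induced maps are the blocks of $\mathrm{pr}_+\Phi$ and $\Psi|_{RF^-}$ corresponding to non-constant loops. They are invertible by the triangularity shown in the proof of Proposition \ref{triangular}.
\end{proof}

\end{document}
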